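# Non-vanishing of class invariants on torsion points: arbitrary number fields, and abelian schemes of every dimension at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor's class-invariant homomorphism vanishes on torsion points of elliptic curves for isogenies of degree prime to 6. For every $N\ge2$ and $g\ge 2$ we construct an abelian scheme of dimension $g$ over the full ring of integers of a number field for which it is injective on the $N$-torsion. Over any given number field, we realise every ideal class of odd order $N$ by a torsion point of an explicit semistable Jacobian of dimension $(N-1)/2$. We also show that every torsor under a finite flat commutative group scheme comes from a torsion point of an abelian variety. Finally, we give a negative answer, over function fields, to a uniformity question of Gillibert.

## 1. Introduction

Group schemes are commutative and cohomology is fppf. Let $G$ be a finite flat group scheme over a scheme $S$. An exact sequence $0\to G\to\mathcal A\to B\to0$ gives the *class-invariant homomorphism*
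$$\psi: B(S)\xrightarrow{\ \Delta\ }H^1(S,G)\longrightarrow \operatorname{Pic}(G^D).$$
Here $\Delta$ is the coboundary, and the second map, due to Waterhouse, measures the Galois module structure of a torsor. For $G=\mu_N$ the second map is equivalent to the Kummer map $\operatorname{cl}:H^1(S,\mu_N)\to\operatorname{Pic}(S)[N]$ (see [G3, Prop. 3.1]), and we write $\psi=\operatorname{cl}\circ\Delta$.

### Previous results

* For elliptic curves and $G$ of order prime to 6, $\psi$ vanishes on torsion points. This was conjectured by Taylor [T] in the CM case and proved by Srivastav–Taylor [SrT], Agboola [A2] and Pappas [Pa]. Gillibert [G1] treated the semistable case. There are counterexamples of 2-power order [CJ].
* For each prime $p$, Pappas [Pa, Thm. C] found an abelian surface over an affine curve over a finite field with a $p$-torsion point outside $\ker\psi$. The corresponding question for abelian schemes of dimension $\ge2$ over the ring of integers of a number field is stated as open in the introduction of [G1].
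* Gillibert [G2, Thm. 1.1] showed that $\Delta$ can be made surjective with $\mathcal A$ a Néron model, provided that $G$ already embeds in a Néron model that is semistable at the primes dividing $|G|$.
* The main theorem of [G2], Theorem 1.2, concerns an imaginary quadratic field $K$ and an odd prime $p$ dividing its class number. It assumes an extension $K'$ in which $\operatorname{Cl}(K)[p]$ capitulates, and an elliptic curve over $K'$ of rank zero, with a point of order $p$ and good reduction above $p$. It then gives a Néron model of dimension $[K':K]\ge p$ for which $\psi$ maps the torsion onto $\operatorname{Cl}(K)[p]$. Examples are given only for $p=3,5$. See also Remark 2.3 below.

The later paper [CGJ] proves vanishing results for Fermat Jacobians, and non-vanishing on points of infinite order. I know of no non-vanishing result on torsion points in higher dimension over number fields that goes beyond [G2].

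### New results

The first theorem removes the hypotheses on $K$, $K'$ and the elliptic curve from [G2, Thm. 1.2].

**Theorem A.** *Let $K$ be any number field, $S=\operatorname{Spec}\mathcal O_K$, $N\ge3$ odd, and $c_1,\dots,c_r\in\operatorname{Cl}(K)[N]$. There is a semistable abelian variety over $K$ of dimension $r(N-1)/2$, with good reduction above $N$, whose Néron model $\mathcal A$ fits in an exact sequence*
$$0\to\mu_N\to\mathcal A\to B\to0$$
*such that each $c_i$ is the image under $\psi$ of an $N$-torsion section of the identity component $B^\circ$. In particular, $\psi:B(S)[N]\to\operatorname{Cl}(K)[N]$ is surjective if the $c_i$ generate $\operatorname{Cl}(K)[N]$.*

Thus non-vanishing occurs over $K$ in dimension $(p-1)/2$ for every odd prime $p$ dividing the class number.

The second theorem settles the question left open in [G1], for every order and in every dimension $\ge2$. On a principally polarised abelian scheme over $\mathcal O_L$, the class invariants of $N$-torsion points define a symmetric bilinear pairing $\langle\, ,\rangle$ with values in $\operatorname{Cl}(L)$ (see §2).

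Call $(L,A,P_1,\dots,P_{2g})$ an *integral datum of type $(g,N)$* if:

* $L$ is a CM number field;
* $A$ is a principally polarised abelian scheme of relative dimension $g$ over $\mathcal O_L$;
* the sections $P_i\in A(\mathcal O_L)$ form a basis of $A(\overline L)[N]$;
* $P_1$ has exact order $N$ in every fibre.

The last condition gives an isogeny of abelian schemes $0\to\mu_N\to A'\to A\to0$, with $\psi(x)=\langle x,P_1\rangle$.

**Theorem B.** *Let $g\ge2$ and $N\ge2$.*

1. *There is an integral datum of type $(g,N)$ for which*
$$\operatorname{Sym}^2\big(A(L)[N]\big)\to\operatorname{Cl}(L),\qquad xy\mapsto\langle x,y\rangle$$
*is injective. In particular, $\psi$ is injective on $A(L)[N]\cong(\mathbf Z/N)^{2g}$.*
2. *Suppose $N$ is odd. Let $K$ be imaginary quadratic and let $(c_{ij})$ be any symmetric $2g\times2g$ matrix with entries in $\operatorname{Cl}(K)[N]$. There is an integral datum of type $(g,N)$ with $L\supset K$ such that $\operatorname{Cl}(K)[N]\to\operatorname{Cl}(L)$ is injective and sends $c_{ij}$ to $\langle P_i,P_j\rangle$.*

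Part (1) is best possible in two senses. It fails for $g=1$ when $N$ is prime to 6. For $g\ge2$ it says that the pairing satisfies no universal relation other than bilinearity and symmetry.

The third theorem removes the embedding hypothesis from [G2, Thm. 1.1] and shows that torsion points suffice. Applied to $G=\mu_N$, it also gives the surjectivity in Theorem A for even $N$, without the dimension bound or semistability.

**Theorem C.** *Let $R$ be a Dedekind ring of finite type over $\mathbf Z$ whose fraction field $K$ is a number field, and let $S=\operatorname{Spec}R$. Let $G$ be any finite flat group scheme over $S$. There are a Jacobian over $K$ with Néron model $\mathcal A$ and good reduction at the primes dividing $|G|$, a closed immersion $G\to\mathcal A^\circ$, and a finite subgroup $M\subset(\mathcal A^\circ/G)(S)$, such that $\Delta:M\to H^1(S,G)$ is an isomorphism.*

Finally, let $S$ be the spectrum of a Dedekind ring whose fraction field $K$ is a global field. Question 1.4 of [G2] asks for an integer $Q(K,g)$ with the following property: for every semistable Néron model $\mathcal A/S$ of dimension $g$, the Poincaré bundle is trivial on $\mathcal A^\circ[m]\times\mathcal A^t[m]$ whenever $m$ is prime to $Q(K,g)$. It is noted there that Pappas's examples do not exclude this.

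**Theorem D.** *For every prime $\ell$ and every $g\ge2$, there are a smooth affine curve $S$ over a finite field $\mathbf F_q$ of characteristic $\ell$ and an abelian scheme $A/S$ of relative dimension $g$ with the following property. For every $m$ prime to $6q(q-1)$, the Poincaré bundle has exact order $m$ on $A[m]\times_SA^t[m]$. Hence $Q(\mathbf F_q(S),g)$ does not exist.*

I do not settle that question over number fields. Also, Theorem A does not assert that $B(S)$ is finite. In [G2] finiteness is inherited from the rank-zero hypothesis and serves to make the relevant points torsion; here they are torsion by construction.

### Sources of ideas

The curves in §3 belong to a classical family with a point of order $2g+1$ (see [DJZ, Ex. 5.3]). As I recall it, the use of the Siegel moduli space in this problem goes back to [Pa]. Specialising torsion line bundles by Kummer theory while controlling units is the method of Gillibert–Levin [GL]. Combining Moret-Bailly's theorem with Weil restriction to obtain CM fields is a standard device in potential automorphy. Section 7 globalises Raynaud's local embedding theorem [BBM, Thm. 3.1.1] using the Godeaux–Serre construction.

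## 2. Preliminaries

For a number field $K$, restriction to the generic point identifies $H^1(\mathcal O_K,\mu_N)$ with
$$\{\alpha\in K^\times:(\alpha)=\mathfrak a^N\text{ for some fractional ideal }\mathfrak a\}/K^{\times N}.$$
We normalise signs so that $\operatorname{cl}(\alpha)=[\mathfrak a]$. The kernel of $\operatorname{cl}$ consists of the classes of units.

Let $A/S$ be an abelian scheme and $y\in A^t(S)[N]$. Push out $0\to A[N]\to A\to A\to0$ along the Weil pairing $e_N(\cdot,y)$ to obtain
$$0\to\mu_N\to A_y\to A\to0.$$
Let $t(x,y)\in H^1(S,\mu_N)$ be the coboundary of $x\in A(S)$, and put $\langle x,y\rangle=\operatorname{cl}t(x,y)$. Both are bilinear and commute with base change. We use three standard facts (see [A1] and [G1, §3]).

* If $y$ has exact order $N$ in every fibre, then $A_y$ is the abelian scheme dual to $A^t/\langle y\rangle$.
* Up to a universal sign, the line bundle attached to the $\mu_N$-torsor $A_y\to A$ is the one parametrised by $y$. So, up to that sign, $\langle x,y\rangle$ is the pullback of the Poincaré bundle by $(x,y)$.
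* Consequently, if a principal polarisation identifies $A$ with $A^t$, the pairing is symmetric on $A(S)[N]$.

**Lemma 2.1.** *Let $V$ be a connected Dedekind scheme with function field $K$, and let $\mathcal A/V$ be the Néron model of an abelian variety. Let $H/V$ be a finite flat group scheme whose order $m$ is invertible on $V$. Then every closed immersion of groups $H_K\to\mathcal A_K$ extends to a closed immersion $H\to\mathcal A$.*

*Proof.* Since $H$ is étale, the map extends by the Néron property. It lands in $\mathcal A[m]$, which is étale and separated, so its kernel is open and closed in $H$. The kernel is therefore finite étale with trivial generic fibre, hence trivial. A proper monomorphism is a closed immersion. ∎

**Lemma 2.2.** *Let $K$ be imaginary quadratic, $p$ an odd prime, and $\mathfrak b$ a non-principal ideal with $\mathfrak b^p=(\beta)$. Then $\beta$ is not a $p$-th power in any abelian extension of $K$.*

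*Proof.* The element $\beta$ is not a $p$-th power in $K$, so $X^p-\beta$ is irreducible. If it had a root in an abelian extension, then $K(\beta^{1/p})/K$ would be Galois of degree $p$ and would contain $\mu_p$. Since $[K(\mu_p):K]$ divides $p-1$, we would have $\mu_p\subset K$. Then $K=\mathbf Q(\sqrt{-3})$, which has class number one, a contradiction. ∎

**Remark 2.3.** The proof of [G2, Thm. 1.2] uses Lemma 4.5 of that paper (I refer to the version dated 8 December 2006). That lemma asserts that $H^1(\mathcal O_K,\mu_p)\to H^1(\mathcal O_{K'},\mu_p)$ is zero when $\operatorname{Cl}(K)[p]$ capitulates in $K'$. Capitulation only shows that the image consists of classes of units. By Lemma 2.2, the map is non-zero when $K'$ is the Hilbert class field, as it is in the two examples of [G2]. That proof therefore needs the stronger hypothesis that the torsors themselves become trivial over $K'$. Nothing below depends on that lemma.

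## 3. Proof of Theorem A

Write $N=2g+1$. Given $c\in\operatorname{Cl}(K)[N]$, choose an integral ideal $\mathfrak a$ in the class $c$ and prime to $N$. Write $\mathfrak a^N=(\alpha)$. Let $C$ be the double cover of $\mathbf P^1_K$ given by
$$y^2+\alpha(x+1)\,y=x^N .$$
Let $P=(0,0)$, and let $\infty$ be the point at infinity.

**Lemma 3.1.** *The curve $C$ is smooth of genus $g$. Its Jacobian $J$ is semistable and has good reduction above $N$. The point $D=[P-\infty]$ is killed by $N$ and is a section of the identity component $\mathcal J^\circ$ of the Néron model. It has exact order $N$ in the generic fibre and in the fibres above $N$.*

*Proof.* Fix a prime $\mathfrak p$ and a generator $\pi$ of $\mathfrak a\mathcal O_{K,\mathfrak p}$. The substitution $x=\pi^2X$, $y=\pi^NY$ gives
$$Y^2+(a+bX)Y=X^N,\qquad a=\alpha/\pi^N,\quad b=a\pi^2 .$$
Here $a$ is a unit and $b$ is integral. If $\mathfrak p\mid N$, then $b$ is also a unit.

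Glue this chart to
$$V^2+(aU^{g+1}+bU^g)V=U,\qquad U=1/X,\quad V=Y/X^{g+1}.$$
We obtain a finite flat double cover $\mathcal C$ of $\mathbf P^1_{\mathcal O_{K,\mathfrak p}}$ whose fibres have arithmetic genus $g$. The only point of a geometric fibre above $U=0$ is $\infty$, and it is a smooth point. Every irreducible component passes through it, so the geometric fibres are irreducible. The section $P$ lies in the smooth locus because $a$ is a unit.

At a singular point $(X,Y)$ of the geometric special fibre we have
$$2Y+a+bX=0,\qquad bY=NX^{N-1},\qquad X^N=-Y^2 .$$
Since $a\neq0$, these equations force $XY\ne0$. They then give
$$bX=-NY,\qquad a=(N-2)Y.$$
If $\mathfrak p\mid N$, the first relation is impossible. So $\mathcal C$ is smooth for such $\mathfrak p$, and in particular $C$ is smooth.

At any other prime, the existence of a singular point forces $N(N-2)\neq0$ in the residue field. The quadratic part of the equation at that point is $\eta^2+b\xi\eta-\binom N2X^{N-2}\xi^2$. Its discriminant is
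$$b^2+2N(N-1)X^{N-2}=-N(N-2)\,Y^2/X^2\ne0 .$$
So the point is an ordinary node, also in characteristic 2.

Thus $\mathcal C$ is a semistable curve, and $\operatorname{Pic}^0_{\mathcal C}$ is semi-abelian and equal to $\mathcal J^\circ$ over $\mathcal O_{K,\mathfrak p}$ [BLR, 9.4/1 and 9.7/2]. The fibres are irreducible, so $\mathcal O(P-\infty)$ defines a section of $\operatorname{Pic}^0_{\mathcal C}$.

On any smooth fibre, $\operatorname{div}(Y)=N(P-\infty)$. The pole orders of functions regular outside $\infty$ form the semigroup generated by $2$ and $N$. This semigroup contains no proper divisor of the odd number $N$, so $D$ has exact order $N$ on that fibre. ∎

Apply the construction to $c_1,\dots,c_r$, obtaining $\alpha_i,C_i,J_i,D_i$. Put $J=\prod J_i$, with Néron model $\mathcal J$. Regard $D=(D_1,\dots,D_r)$ as a point of $J^t=J$. Let $\varphi:A=J_D\to J$ be the isogeny with kernel $\mu_N$ defined in §2. The variety $A$ is isogenous to $J$, so it has the required dimension and reduction.

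**The integral sequence.** Extend $\varphi$ to a map $\mathcal A\to\mathcal J$ of Néron models.

Near the primes dividing $N$, it is an isogeny of abelian schemes with kernel $\mu_N$, because $D$ has exact order $N$ in the fibres there. Over $S[1/N]$ it is étale. There its kernel contains $\mu_N$ as a closed subscheme by Lemma 2.1. The kernel is flat and has the same generic fibre, so it equals $\mu_N$.

Hence $\varphi$ is flat with kernel $\mu_N$ over all of $S$. So $B=\mathcal A/\mu_N$ is an open subgroup of $\mathcal J$, and $B^\circ=\mathcal J^\circ$. Each $D_i$, viewed in the $i$-th factor, lies in $B^\circ(S)[N]$.

**The coboundary.** It suffices to compute $\Delta(D_i)$ in $K^\times/K^{\times N}$. Pull back the torsor $A\to J$ along the map $C_i\to J_i\subset J$, $Q\mapsto[Q-\infty]$. We get a $\mu_N$-torsor on $C_i$ whose line bundle is $\mathcal O(P-\infty)^{\pm1}$. Its Kummer class in the function field is therefore $(\lambda y)^{\pm1}$ for some $\lambda\in K^\times$.

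The fibre of this torsor at a rational point is found by multiplying $\lambda y$ by an $N$-th power to make it a unit at that point, and then evaluating.

* At $\infty$ the fibre is trivial. The function $y\,(x^g/y)^N=(x^N/y^2)^g$ takes the value $1$ there. So $\lambda\in K^{\times N}$.
* At $P$ the fibre is $\Delta(D_i)$. The function $y/x^N=1/(y+\alpha_i(x+1))$ takes the value $\alpha_i^{-1}$ there.

Therefore $\Delta(D_i)=\alpha_i^{\pm1}$, and $\psi(\pm D_i)=c_i$ for a suitable sign. ∎

**Examples.** In each of the following cases, $(\alpha)$ is the $N$-th power of a non-principal prime above 2.

| $K$ | $N$ | $\alpha$ | norm of $\alpha$ | dimension |
|---|---|---|---|---|
| $\mathbf Q(\sqrt{-47})$ | 5 | $(9+\sqrt{-47})/2$ | $2^5$ | 2 |
| $\mathbf Q(\sqrt{-71})$ | 7 | $(21+\sqrt{-71})/2$ | $2^7$ | 3 |

## 4. Complete curves in the Siegel moduli space

Fix $g\ge2$ and $n\ge3$. Let $k$ be a field of characteristic not dividing $n$, with a chosen primitive $n$-th root of unity. Let $X_n/k$ be the fine moduli space of principally polarised abelian varieties of dimension $g$ with a symplectic basis of the $n$-torsion.

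The variety $X_n$ is smooth and geometrically irreducible. It is open in a projective variety $X_n^*$ whose boundary has codimension $g\ge2$ [FC, IV.6 and V.2].

**Lemma 4.1.** *Suppose that $k$ is a number field or is algebraically closed. Let $F\subset X_n$ be a finite set of closed points. There is a smooth projective curve $C\subset X_n$ containing $F$ such that every connected finite étale cover of $X_{n,\bar k}$ remains connected over $C_{\bar k}$. In particular, $C$ is geometrically connected.*

*Proof.* Let $d=\dim X_n$. Intersect $X_n^*$ with $d-1$ general hypersurfaces of the same large degree passing through $F$. The boundary has dimension at most $d-2$, so the intersection $C$ misses it. By Bertini's theorem with assigned points [KA], $C$ is a smooth curve.

Given a connected finite étale cover, let $X'$ be the normalisation of $X^*_{n,\bar k}$ in it. This is an irreducible projective variety, finite over $X^*_{n,\bar k}$. Under a morphism from a complete irreducible variety to projective space with image of dimension $d$, the preimage of every linear subspace of codimension less than $d$ is connected [FL, Thm. 2.1]. Applying this after a Veronese embedding shows that the preimage of $C_{\bar k}$ in $X'$ is connected. ∎

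Now suppose $n=Nn_0$ with $n_0\geq 3$ prime to $N$. Multiplying the universal basis by $n_0$ gives a basis $P_1,\dots,P_{2g}$ of the $N$-torsion of the universal abelian scheme $A$. Put
$$I=\{(i,j):1\le i\le j\le2g\},\qquad t_{ij}=t(P_i,P_j)\in H^1(X_n,\mu_N).$$
Let $T\to X_n$ be the $\mu_N^I$-torsor with components $t_{ij}$.

**Lemma 4.2.** *$T$ is geometrically connected.*

*Proof.* Work over $\bar k$. Since $X_{Nn}$ is connected, $\pi_1(X_n)$ acts on $A[N^2]$ through the whole group
$$\ker\big(\mathrm{Sp}_{2g}(\mathbf Z/N^2)\to\mathrm{Sp}_{2g}(\mathbf Z/N)\big).$$
This group consists of the elements $\gamma=1+Nu$, where $u\in\operatorname{End}(A[N])$ is such that $(x,y)\mapsto e_N(ux,y)$ is symmetric. Every symmetric bilinear form arises in this way, because $e_N$ is perfect.

If $N\tilde P_i=P_i$, then $\gamma\tilde P_i-\tilde P_i=uP_i$. So $\gamma$ acts on the fibre of $t_{ij}$ by $e_N(uP_i,P_j)$. The monodromy of $T$ is therefore all of $\mu_N^I$. ∎

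## 5. Proof of Theorem B

The idea is to specialise the torsors $t_{ij}$ at an integral point over a CM field. If $u$ is a unit of a CM field, then $u/\bar u$ is a root of unity. So we can prevent a torsor from being the class of a unit by making it behave differently at two complex conjugate primes.

We use the following theorem of Moret-Bailly [MB, Thm. 1.3].

> Let $Z$ be a smooth geometrically connected quasi-projective variety over a number field $F$, and let $\Sigma$ be a finite set of places of $F$. For $v\in\Sigma$, let $E_v/F_v$ be a finite Galois extension, and let $\Omega_v\subset Z(E_v)$ be non-empty, open and Galois-stable. Then there are a finite extension $F'/F$ and a point $z\in Z(F')$ such that, for all $v\in\Sigma$, we have $F'\otimes_FE_v\cong E_v^{[F':F]}$, and every $F$-embedding $F'\to E_v$ sends $z$ into $\Omega_v$.

Choose distinct odd primes $\ell_1,\ell_2$ not dividing $N$, and put $n=N\ell_1\ell_2$. Let $k=\mathbf Q(\mu_n)$ for part (1), and $k=K(\mu_n)$ for part (2). In both cases $k$ is a CM field, abelian over $\mathbf Q$. Let $k^+$ be its maximal real subfield and $w$ the number of its roots of unity.

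### 5.1. Good points

Let $\mathfrak p$ be a prime of $k$ and let $E/k_{\mathfrak p}$ be a finite extension. Call $z\in X_n(E)$ *good* if $A_z$ has good reduction and $P_1$ reduces to a point of exact order $N$. Choose $\ell\in\{\ell_1,\ell_2\}$ prime to $\mathfrak p$.

*Goodness can be tested after a finite extension of $E$.* Indeed, $A_z[\ell]$ is rational over $E$ and $\ell\ge3$, so potentially good reduction implies good reduction [ST, §2].

*Goodness is an open condition.* Let $\mathcal U$ be the total space of the universal abelian scheme over the level-$\ell$ moduli scheme over $\mathcal O_E$. Sending $z$ to $A_z$, with its level-$\ell$ structure and the point $P_1$, gives a continuous map $X_n(E)\to\mathcal U(E)$. Good reduction means that the image lies in the open subset $\mathcal U(\mathcal O_E)$. On that subset the order of the reduction of $P_1$ is locally constant.

**Lemma 5.1.** *There is a curve $C\subset X_n$ as in Lemma 4.1 that has, for every prime $\mathfrak p$ of $k$, a good point over some finite extension of $k_{\mathfrak p}$. For all but finitely many $\mathfrak p$, every point of $C$ over every finite extension of $k_{\mathfrak p}$ is good.*

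*Proof.* Let $E_0/\overline{\mathbf Q}$ be an elliptic curve with complex multiplication by a field in which all primes dividing $N$ split. It has potentially good reduction everywhere, and the reduction is ordinary above $N$.

For each $\mathfrak p\mid N$, fix a place of $\overline{\mathbf Q}$ above $\mathfrak p$. Every point of order $n$ is the first vector of a symplectic basis. So we can choose a level-$n$ structure on $E_0^g$ for which $P_1$ reduces to a point of order $N$ at this place. At primes not dividing $N$, all the resulting points of $X_n$ are good. Choose $C$ through these finitely many points.

For the last assertion, spread out $C$ and its abelian scheme to a smooth projective curve over $\mathcal O_k[1/M]$, with $n\mid M$, and apply the valuative criterion of properness. ∎

Fix such a curve $C$. Call a prime of $k$ a *test prime* if it lies above a rational prime that splits completely in $k(\mu_{wN})$. If $\mathfrak q$ is a test prime, then so is its complex conjugate $\bar{\mathfrak q}$, and $\bar{\mathfrak q}\neq\mathfrak q$.

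### 5.2. Integral points over CM fields

**Proposition 5.2.** *Let $C'\to C$ be a geometrically connected finite étale cover. Let $\mathfrak q_1,\dots,\mathfrak q_s$ be test primes whose residue characteristics are distinct and sufficiently large in terms of $C'$. Let $U_i\subset C'(k_{\mathfrak q_i})$ and $U_i'\subset C'(k_{\bar{\mathfrak q}_i})$ be non-empty open sets. Then there are a CM field $L\supset k$ and a point $z\in C'(L)$ such that:*

* **(a)** *$z$ is good at every prime of $L$, and so defines an integral datum of type $(g,N)$;*
* **(b)** *the primes $\mathfrak q_i$ and $\bar{\mathfrak q}_i$ split completely in $L$, and $z$ lies in $U_i$ at every prime above $\mathfrak q_i$ and in $U'_i$ at every prime above $\bar{\mathfrak q}_i$;*
* **(c)** *for every $u\in\mathcal O_L^\times$ and every prime $\mathfrak Q$ above some $\mathfrak q_i$, the element $u/\bar u$ is an $N$-th power in $L_{\mathfrak Q}$.*

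*Proof.* By Lemma 5.1, the Weil bound and Hensel's lemma, there is a bound $q_*$ with the following property. At every prime $\mathfrak p$ of residue characteristic greater than $q_*$, all local points of $C'$ are good and $C'(k_{\mathfrak p})\ne\emptyset$. "Sufficiently large" means greater than $q_*$.

*An auxiliary prime.* Since $N\mid w$, the group $\{a\in(\mathbf Z/wN)^\times:a\equiv1\bmod w\}$ is cyclic of order $N$. It contains $\operatorname{Gal}(k(\mu_{wN})/k)$. The two groups are equal, since otherwise $\mu_{pw}\subset k$ for some prime $p\mid N$.

By Chebotarev's theorem there is a prime $q_0>q_*$, different from the residue characteristics of the $\mathfrak q_i$, that splits completely in $k$ and satisfies
$$q_0\equiv1+w\pmod{wN}.$$

*The local conditions.* Apply Moret-Bailly's theorem to $Z=\operatorname{Res}_{k/k^+}C'$ over $F=k^+$, with the following data.

* At each real place, take $E_v=\mathbf R$ and $\Omega_v=Z(\mathbf R)=C'(\mathbf C)$.
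* At the place below $\mathfrak q_i$, take $E_v=F_v$ and $\Omega_v=U_i\times U_i'$.
* At one place above $q_0$, take $E_v=F_v$ and $\Omega_v=Z(F_v)$.
* At each finite place of residue characteristic at most $q_*$, take $E_v$ so large that $k\otimes_FE_v\cong E_v\times E_v$ and that $C'$ has a good point over each factor. This is possible by Lemma 5.1. Let $\Omega_v\subset C'(k\otimes_FE_v)$ be the set of pairs of good points. It is non-empty, open and Galois-stable.

The resulting field $F'$ is totally real. So $L=k\otimes_FF'$ is a CM field, and $z\in Z(F')=C'(L)$. Property (b) is immediate. Property (a) holds because goodness can be tested after a finite extension.

*Units.* The field $L$ embeds in $\mathbf Q_{q_0}$, so the order of its group of roots of unity $\mu(L)$ divides $q_0-1$. Since $(q_0-1)/w\equiv1\pmod N$, the group $\mu(L)/\mu(k)$ has order prime to $N$. Hence $\mu(L)=\mu(k)\,\mu(L)^N$.

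By the definition of a test prime, every element of $\mu(k)$ is an $N$-th power in $k_{\mathfrak q_i}$. Finally, $u/\bar u$ is an algebraic integer all of whose conjugates have absolute value 1, so it lies in $\mu(L)$. This proves (c). ∎

### 5.3. Proof of part (1)

By Lemmas 4.1 and 4.2, the torsor $T_C\to C$ is geometrically connected. We claim that for every sufficiently large test prime $\mathfrak q$, the locally constant map
$$C(k_{\mathfrak q})\to\big(\mathcal O_{\mathfrak q}^\times/\mathcal O_{\mathfrak q}^{\times N}\big)^I\cong(\mathbf Z/N)^I,\qquad z\mapsto(t_e(z))_{e\in I},$$
is surjective.

To see this, spread out $T_C\to C$. Every twist of its reduction at $\mathfrak q$ by a tuple of units is a smooth projective geometrically connected curve, of genus independent of $\mathfrak q$. For large $\mathfrak q$ it has a rational point by the Weil bound, and this point lifts by Hensel's lemma. This proves the claim.

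For each $e\in I$ choose a large test prime $\mathfrak q_e$, with distinct residue characteristics. Define non-empty open sets as follows.

* $U_e\subset C(k_{\mathfrak q_e})$ is the set where $t_e$ has order $N$ and all the other $t_{e'}$ are trivial.
* $U_e'\subset C(k_{\bar{\mathfrak q}_e})$ is the set where all the $t_{e'}$ are trivial.

Proposition 5.2, with $C'=C$, gives a field $L$, a point $z$ and an integral datum.

Suppose that $\sum_{(i,j)\in I}s_{ij}\langle P_i,P_j\rangle=0$ in $\operatorname{Cl}(L)$. Then $\prod_e t_e(z)^{s_e}$ is the class of a unit $u$ in $L^\times/L^{\times N}$.

Fix $e$ and a prime $\mathfrak Q$ above $\mathfrak q_e$. By the choice of $U'_e$, the unit $u$ is an $N$-th power in $L_{\bar{\mathfrak Q}}$. So $\bar u$ is an $N$-th power in $L_{\mathfrak Q}$. By (c), $u$ is also an $N$-th power in $L_{\mathfrak Q}=k_{\mathfrak q_e}$. By the choice of $U_e$, this forces $N\mid s_e$.

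The products $P_iP_j$ with $(i,j)\in I$ form a basis of $\operatorname{Sym}^2(A(L)[N])$ over $\mathbf Z/N$, so the map to $\operatorname{Cl}(L)$ is injective. The map $x\mapsto xP_1$ into the symmetric square is injective, hence so is $\psi$ on $A(L)[N]$. ∎

### 5.4. Proof of part (2)

For $(i,j)\in I$ choose $\alpha_{ij}\in H^1(\mathcal O_K,\mu_N)$ with $\operatorname{cl}(\alpha_{ij})=c_{ij}$. Let $C'\to C$ be the $\mu_N^I$-torsor with components $t_{ij}\alpha_{ij}^{-1}$. It is a twist of $T_C$, so it is geometrically connected.

For each class $[\mathfrak b]\in\operatorname{Cl}(K)$ of prime order $p\mid N$, write $\mathfrak b^p=(\beta)$. By Lemma 2.2, $\beta$ is not a $p$-th power in $k(\mu_{wN})$. By Chebotarev's theorem there are infinitely many test primes $\mathfrak q$ such that $\beta$ is not a $p$-th power in $k_{\mathfrak q}$. Choose a large one for each such class, with distinct residue characteristics.

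Apply Proposition 5.2 at these primes, taking for $U_i$ and $U'_i$ the full sets of local points. Since $z\in C'(L)$, we have $t_{ij}(z)=\alpha_{ij}$ in $L^\times/L^{\times N}$. So $\langle P_i,P_j\rangle$ is the image of $c_{ij}$.

Suppose that one of the classes $[\mathfrak b]$ becomes trivial in $L$. Then $\beta=u\gamma^p$ with $u\in\mathcal O_L^\times$ and $\gamma\in L^\times$. Since $\beta\bar\beta=\mathrm N(\mathfrak b)^p$, we get
$$\beta^2=(u/\bar u)\,\big(\mathrm N(\mathfrak b)\,\gamma/\bar\gamma\big)^p .$$
By (b) and (c), $\beta^2$ is a $p$-th power in $k_{\mathfrak q}$ for the prime $\mathfrak q$ attached to $[\mathfrak b]$. As $p$ is odd, this contradicts the choice of $\mathfrak q$. Hence $\operatorname{Cl}(K)[N]\to\operatorname{Cl}(L)$ is injective. ∎

## 6. Proof of Theorem D

Choose $n_0\in\{3,4\}$ prime to $\ell$. By Lemma 4.1, there is a complete curve $C\subset X_{n_0}$ over $\overline{\mathbf F}_\ell$ through a point $\infty$ that corresponds to the $g$-th power of a supersingular elliptic curve.

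Descend $C$, $\infty$ and the abelian scheme $A/C$ to a finite field $\mathbf F_q$. After enlarging $q$, the Frobenius endomorphism of $A_\infty$ is an integer $a$, with $a^2=q$. Put $S=C\setminus\{\infty\}$.

Let $m$ be prime to $6q(q-1)$. Let $Y\to C$ be the connected finite étale Galois cover with function field $\mathbf F_q(C)(A[m])$. By Lemma 4.1, a geometric component $Y_0$ of $Y$ is isomorphic to the pullback of $X_{mn_0}\to X_{n_0}$ to $C_{\overline{\mathbf F}_\ell}$. Let $x\in A(Y)[m]$ be the section that restricts to $P_1$ on $Y_0$, and put
$$\mathcal L=\langle x,x\rangle\in\operatorname{Pic}(Y)[m].$$
By Lemmas 4.1 and 4.2, the torsor $t(x,x)$ is connected over $Y_0$. So it has order $m$ in $H^1(Y_0,\mu_m)$. This group equals $\operatorname{Pic}(Y_0)[m]$, because $Y_0$ is complete over an algebraically closed field. Hence $\mathcal L$ has exact order $m$ on $Y$.

We show that its order does not drop on $Y_S=Y\times_CS$. The group $\operatorname{Gal}(Y/C)$ acts faithfully on $A(Y)[m]$. At every point above $\infty$, the Frobenius element acts as the scalar $a$. So all these Frobenius elements coincide. Thus there is $\sigma\in\operatorname{Gal}(Y/C)$ that fixes every closed point above $\infty$ and satisfies $\sigma^*x=ax$. Then
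$$\sigma^*\mathcal L=\langle ax,ax\rangle=\mathcal L^{q}.$$

Suppose that $\mathcal L^e$ is trivial on $Y_S$. Then it is represented by a divisor supported above $\infty$, and this divisor is fixed by $\sigma$. So $\mathcal L^{e(q-1)}$ is trivial on $Y$, which gives $m\mid e$.

Finally, the map $(x,x):Y_S\to A[m]\times_SA^t[m]$ pulls the Poincaré bundle back to $\mathcal L^{\pm1}$. On $A[m]\times_SA^t[m]$ the Poincaré bundle is killed by $m$, by bilinearity. So it has exact order $m$. ∎

## 7. Proof of Theorem C

**Proposition 7.1.** *Let $S$ be as in Theorem C. Every finite flat group scheme $H/S$ admits a closed immersion into the identity component of the Néron model of a Jacobian that has good reduction at the primes dividing $|H|$.*

*Proof.* **Step 1: an action that is free outside codimension three.** Let $\Gamma=H^D$. Let $V_0=\mathcal O(\Gamma)^\vee\oplus R$ be the sum of the regular and the trivial representation of $\Gamma$. If $\delta$ denotes evaluation at the identity, the line through $(\delta,1)$ has trivial scheme-theoretic stabiliser. Having trivial stabiliser is an open condition. So in each geometric fibre of $V_0$, the non-zero vectors whose line has trivial stabiliser form a non-empty open cone $W$.

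Let $\mathbf P$ be the projective bundle of lines in $V_0^3$, and let $d$ be its relative dimension. Let $\mathbf P^{\rm fr}$ be the open locus where the action is free. A point $[v_1:v_2:v_3]$ lies in $\mathbf P^{\rm fr}$ as soon as one $v_i$ lies in $W$. So the complement of $\mathbf P^{\rm fr}$ has codimension at least 3 in every fibre.

The quotient $Q=\mathbf P/\Gamma$ is projective over $S$, and $\mathbf P\to Q$ is finite. The locus $\mathbf P^{\rm fr}$ is the preimage of an open subset $Q^{\rm fr}$, and is a $\Gamma$-torsor over it [SGA3, V.4.1]. By faithfully flat descent, $Q^{\rm fr}$ is smooth over $S$ of relative dimension $d$. The closed set $Z=Q\setminus Q^{\rm fr}$ has fibres of dimension at most $d-3$, so $\dim Z\le d-2$.

**Step 2: a curve that avoids $Z$ over all of $S$.** Embed $Q$ in a projective space over $R$. Fix a non-empty finite set $\Sigma$ of closed points of $S$ containing those that divide $|H|$. We choose forms $f_1,\dots,f_{d-1}$ successively, so that for each $i$:

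* $Q^{\rm fr}_s\cap\{f_1=\dots=f_i=0\}$ is smooth of dimension $d-i$ for every $s\in\Sigma$;
* $Z_i=Z\cap\{f_1=\dots=f_i=0\}$ has dimension at most $d-2-i$.

To choose $f_i$, mark one closed point on each irreducible component of $Z_{i-1}$. The second condition holds if $f_i$ vanishes at none of the marked points. Both requirements then concern only finitely many fibres, and these lie over finite fields. In each such fibre they can be met in every sufficiently large degree, by Poonen's Bertini theorem with prescribed values at finitely many points [Po, Thm. 1.2]. The Chinese remainder theorem gives $f_i$ over $R$.

The set $Z_{d-1}$ is empty. So the projective $S$-scheme
$$\mathcal C=Q\cap\{f_1=\dots=f_{d-1}=0\}$$
lies in $Q^{\rm fr}$, and its preimage $\mathcal D\subset\mathbf P$ is a $\Gamma$-torsor over it.

By the Jacobian criterion and properness, $\mathcal C$ is a smooth curve over an open set $U\supset\Sigma$. At each geometric point $s$ of $U$, the fibre $\mathcal D_s$ is a complete intersection curve in $\mathbf P^d$. Therefore
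$$H^0(\mathcal D_s,\mathcal O)=k(s).\tag{$*$}$$
In particular, $\mathcal C_s$ is connected. Let $\mathcal A$ be the Néron model of the Jacobian of $\mathcal C_K$.

**Step 3: the embedding.** Pushing out $\mathcal D$ along characters of $\Gamma$ gives a homomorphism
$$\rho:H_U\to\operatorname{Pic}^0_{\mathcal C_U/U}=\mathcal A_U.$$
Let $H_0$ be its kernel at a geometric point $s$. There is a canonical isomorphism $H^1(\mathcal C_s,H_0^D)\cong\operatorname{Hom}(H_0,\operatorname{Pic}_{\mathcal C_s})$ [Mi, III.4.16]. So the $H_0^D$-torsor obtained as a quotient of $\mathcal D_s$ is trivial. Hence $\mathcal O(H_0^D)$ embeds in $H^0(\mathcal D_s,\mathcal O)$, and $H_0=0$ by $(*)$.

Thus $\rho$ is a closed immersion. By Lemma 2.1, applied over $S[1/|H|]$, it extends to a closed immersion $H\to\mathcal A$.

**Step 4: the identity component.** Let $s\notin U$, and let $R'$ be the strict henselisation of $R$ at $s$. The group $H$ is constant over $R'$. Each $h\in H(R')$ is a character of $\Gamma_{R'}$. So it defines a line bundle of finite order on $\mathcal C_{R'}$, whose generic fibre represents $\rho(h)$.

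Pull this bundle back to a desingularisation of the closure of the generic fibre of $\mathcal C_{R'}$. Having finite order, it has degree zero on every component of the special fibre. By Raynaud's description of the Néron model of a Jacobian [BLR, 9.5/4], it follows that $\rho(h)\in\mathcal A^\circ(R')$. ∎

*Proof of Theorem C.* The group $M=H^1(S,G)$ is finite and killed by $|G|$. Write $M=\bigoplus_i(\mathbf Z/n_i)\tau_i$. The exact sequence
$$\operatorname{Ext}^1_S(\mathbf Z/n_i,G)\to H^1(S,G)\xrightarrow{\,n_i\,}H^1(S,G)$$
shows that $\tau_i$ is the fibre over $1$ of an extension of $\mathbf Z/n_i$ by $G$. Summing these extensions gives
$$0\to G\to H\to M_S\to0,$$
whose coboundary $M\to H^1(S,G)$ is the identity.

The sheaf $H$ is a finite disjoint union of $G$-torsors, so it is a finite flat group scheme. Embed it in $\mathcal A^\circ$ by Proposition 7.1. Then $M_S=H/G$ is a subgroup of $\mathcal A^\circ/G$. By functoriality of the coboundary, $\Delta$ restricts to the identity on $M$. ∎
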